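# Giant components after centrality attacks: local rules, PageRank, closeness and betweenness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the giant components of the configuration model after any vertex removal that can be approximated by local rules. Up to the deletion of $o(n)$ vertices, there is exactly one giant for each indistinguishability class of infinitely-ended clusters in the local limit. When the degrees have $2+\eta$ moments, we prove that betweenness and closeness are asymptotically local, identify their limits, and determine the giant left by removing the most central vertices. We also determine all giants for PageRank and for strictly local centrality measures. A PageRank attack can leave two giants, so the survival probability of the local limit need not be the size of the largest component.

## 1. Introduction

Van der Hofstad and Pandey [HP] study a network after its most central vertices are removed. For strictly local centrality measures they bound the giant above by the survival probability of the local limit. They determine its size only for degree centrality, where the problem reduces to another configuration model. Their first two open problems ask for the giant under general strictly local measures and under non-local measures, and whether closeness and betweenness have local approximations. We answer these questions.

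### Setting

Let $G_n$ be the configuration model with degrees $d_v\ge1$ and $\ell=\sum_v d_v$ half-edges. Let $o_n$ be a uniform vertex and $D_n$ its degree. We always assume

**(A1)** $D_n\Rightarrow D$ and $\mathbb ED_n\to\mu=\mathbb ED<\infty$.

Put $\nu=\mathbb E[D(D-1)]/\mu$, and define $\nu_n$ from $D_n$ in the same way. For closeness and betweenness we also assume

**(A2)** $\nu>1$ and $\sup_n\mathbb ED_n^{2+\eta}<\infty$ for some $\eta\in(0,1]$.

The local limit of $G_n$ is the unimodular Galton–Watson tree $(T,o)$ with root degree $D$ [H1]. To allow randomized attacks, all vertices carry independent uniform marks in $[0,1]$.

A *rule* $\omega$ is a Borel set of rooted marked trees. We identify it with the vertex set $\{v:(T,v)\in\omega\}$, whose components are called *clusters*.

Random sets $H_n\subset[n]$ *model* $\omega$ if, for every $\varepsilon>0$, there is a rule $\omega'$ depending on a ball of bounded radius such that:

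- $\mathbb P(\omega\triangle\omega')<\varepsilon$;
- with high probability (whp), $H_n$ differs in at most $\varepsilon n$ vertices from the set selected by $\omega'$ in $G_n$.

The exceptional vertices may be chosen adversarially. We write $C_1,C_2,\dots$ for the components induced by $H_n$, in decreasing order of size.

Let $\theta$ be the probability that $o$ lies in an infinite cluster. A cluster is *thick* if it has at least three ends. A rule contained in $\omega$ is *invariant* if it is a.s. a union of clusters. A *species* is an invariant rule of positive probability that consists of thick clusters and cannot be split into two invariant rules of positive probability.

### Results

**Theorem A (structure of the giants).** *Let $H_n$ model a rule $\omega$.*

1. *The thick clusters split a.s. into countably many species $\Omega_1,\Omega_2,\dots$. Denote their probabilities by $\theta_1\ge\theta_2\ge\cdots$, padded with zeros.*
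2. *For every model $\Omega_{i,n}$ of $\Omega_i$, one component of $H_n$ contains all but $o_{\mathbb P}(n)$ vertices of $\Omega_{i,n}$.*
3. *One can delete $o_{\mathbb P}(n)$ vertices from $H_n$ so that $|C_i|/n\to\theta_i$ in probability for every $i$. This persists after deleting any further $o_{\mathbb P}(n)$ vertices.*
4. *We have $|C_1|/n\to\theta$ in probability for every model of $\omega$ if and only if $\theta=\theta_1$. In that case $|C_2|=o_{\mathbb P}(n)$.*

Let $\sigma_{ss'}$ count the shortest paths from $s$ to $s'$, and let $\sigma_{ss'}(v)$ count those through $v$. The *betweenness* of $v$ is
$$b(v)=\sum_{s,s'\ne v}\frac{\sigma_{ss'}(v)}{\sigma_{ss'}},$$
summed over ordered connected pairs. Let $\mathcal C$ be the giant of $G_n$, and let $\bar d(v)$ be the mean distance from $v\in\mathcal C$ to the vertices of $\mathcal C$. *Closeness* ranks the vertices of $\mathcal C$ by increasing $\bar d$, and ranks all other vertices last.

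For a half-edge $x$, let $w_r(x)$ be $\nu^{-r}$ times the number of non-backtracking walks of length $r+1$ starting with $x$. Summing over half-edges at $v$, put
$$W_r(v)=\sum_xw_r(x),\qquad B_r(v)=\sum_{x\ne y}w_r(x)w_r(y).$$
On $T$ these are martingales, with limits $w(x)$, $W(v)$ and $B(v)$. Write $W=W(o)$ and $\zeta=\mathbb P(T\text{ is infinite})$, and define
$$\Psi_n(u)=\sum_{k\ge0}\mathbb E\Big[\exp\Big(-\frac{uW\nu_n^k}{(\nu-1)\ell}\Big)\,\Big|\,W>0\Big].$$

**Theorem B (betweenness and closeness are local).** *Under (A2), for every $\varepsilon>0$,*
$$\lim_{r\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\Big|\frac{b(o_n)}{n\log_\nu n}-\frac{\zeta^2}{\mu\nu}B_r(o_n)\Big|>\varepsilon\Big)=0,$$
$$\lim_{r\to\infty}\limsup_{n\to\infty}\mathbb P\big(o_n\in\mathcal C,\ |\bar d(o_n)-\Psi_n(W_r(o_n))|>\varepsilon\big)=0.$$

**Theorem C (betweenness and closeness attacks).** *Assume (A2) and that $D$ is not constant. Let $R=B$ for betweenness and $R=W$ for closeness. For $\alpha\in(0,1)$, put $t_\alpha=\inf\{t\ge0:\mathbb P(R(o)>t)\le\alpha\}$. Let $\theta(\alpha)$ be the probability that $o$ lies in an infinite cluster of $\{R\le t_\alpha\}$.*

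*After the $\lfloor\alpha n\rfloor$ most central vertices are removed, $|C_1|/n\to\theta(\alpha)$ and $|C_2|/n\to0$ in probability. The function $\theta(\alpha)$ is continuous.*

We normalize PageRank to have mean one. A measure is *strictly local* of radius $r$ if its value at $v$ depends only on the rooted $r$-ball at $v$.

**Theorem D (PageRank and strictly local attacks).** *Assume $1<\nu<\infty$ and $\mathbb P(D=d_v)>0$ for all $v$. Keep the vertices with $R(v)\le t$, and let $\theta,\theta_i$ refer to the rule $\{R\le t\}$.*

1. *If $R$ is PageRank, then for all but countably many $t$ we have $\sum_i\theta_i=\theta$, and $|C_i|/n\to\theta_i$ in probability for every $i$.*
2. *If $R$ is strictly local of radius $r$, the same holds for every $t$, once we also delete the $o_{\mathbb P}(n)$ vertices whose $r$-ball contains a cycle.*
3. *For some degree distribution and damping factor, PageRank has $\theta_2>0$ on an interval of thresholds.*

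Theorems B and C also hold for uniform simple graphs with the given degrees, since under (A2) the probability of simplicity is bounded below. We do not decide which centrality measure is best, and we do not treat closeness or betweenness for degrees of infinite variance.

### Previous work

The giant was known for degree-dependent removal [J, HP]. Particular dependent rules have also been studied, such as the layers model [He]. The giant is local for independent percolation on expanders [ABS]. The general criterion in [H2] assumes that large local clusters are connected to each other, which is what has to be proved here.

For factors of i.i.d. on Cayley graphs, the analogue of Theorem A(1) is due to Chifan and Ioana [CI]. Csóka, Mester and Pete [CMP] prove quantitative versions on regular trees using entropy. The new content of Theorem A is the correspondence with components of the finite graph. Our proof combines a conditional version of the edge–vertex entropy inequality [Bo, BS] with the coloured configuration model of [BC].

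Martingale limits govern the distance between two typical vertices [HHM]. Estimates and approximations for closeness or expected betweenness appear in [BCT, EC, LJ]. Aldous and Bhamidi [AB] obtained a limit law for shortest-path flows in the complete graph with random edge lengths. For sparse graphs, local approximability of betweenness was still presented as a numerically supported possibility in 2026 [EHNP].

## 2. Preliminaries

We identify a half-edge $x$ with the directed edge leaving its vertex, and write $\bar x$ for its partner. For a directed edge $e=(u,v)$ of a tree, $T_e$ is the half-tree containing $v$.

Fix $r\ge1$ and round the marks to $r$ binary digits. For $x$ at $v$, let $\mathrm{desc}_0(x)$ be trivial. Let $\mathrm{desc}_{j+1}(x)$ consist of the rounded mark of $v$ and the multiset $\{\mathrm{desc}_j(\bar y):y\ne x\text{ at }v\}$. Thus $\mathrm{desc}_r(x)$, the *$r$-description* of the half-tree on $v$'s side, records its degrees and rounded marks to depth $r-1$. On a graph it refers to the universal cover.

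The *colour* of $x$ is $(\mathrm{desc}_r(x),\mathrm{desc}_r(\bar x))$. The *$r$-type* of a vertex is the multiset of colours of its half-edges. A colour at level $r+1$ determines the $r$-types of both endpoints.

A set $S$ of $r$-types defines a rule $[S]$ and a set $V_n(S)\subset[n]$. Type frequencies converge in probability, and types generate the $\sigma$-algebra of rules. Hence every rule has a model, by diagonalization. Moreover, $H_n$ models $\omega$ if and only if
$$|H_n\triangle V_n(S)|/n\to\mathbb P(\omega\triangle[S])\quad\text{in probability, for all $r$ and all finite $S$.}\tag{1}$$

By (A1) the degrees are uniformly integrable. So $o(n)$ vertices carry $o(n)$ half-edges, and their neighbourhoods of bounded radius have size $o(n)$. An operation of bounded radius applied to models therefore gives a model of the same operation applied to the rules. Applying this to "the component has at least $k$ vertices" and letting $k\to\infty$ gives
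$$|C_1|+\dots+|C_j|\le(\theta+o_{\mathbb P}(1))n\quad\text{for fixed }j.\tag{2}$$

We use three standard consequences of mass transport [AL].

- An event of probability zero at the root a.s. occurs at no vertex.
- A thick cluster has no isolated end.
- A rule without thick clusters induces a forest of average degree at most two.

The *core* of a rule is the union of its bi-infinite paths. A *branch vertex* is a core vertex with at least three core neighbours. A cluster is thick exactly when it contains a branch vertex.

## 3. Proof of Theorem A

Let $h(a)=-a\log a-(1-a)\log(1-a)$.

**Lemma 1.** *Fix $r$ and $\varepsilon>0$. Whp the following holds for every $A\subset[n]$ and every subgraph $F$ consisting of all edges with colours in a set closed under reversal:*
$$\sum_v(\deg_Fv-2)\,h(a_v)\le\ell\,h(2\partial_FA/\ell)+\varepsilon n.$$
*Here $\partial_FA$ counts the edges of $F$ leaving $A$, and $a_v$ is the proportion of the vertices of $v$'s type that lie in $A$.*

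*Proof.* Condition on the rounded marks and on all colours. Any pairing that matches each colour $(p,q)$ to $(q,p)$ reproduces these colours, by induction on $j$ in the definition of $\mathrm{desc}_j$. So the conditional law is a product of uniform matchings, one for each pair of reverse colours.

Let $\ell_c$ be the number of half-edges of colour $c$, and choose one uniformly. Let $I_c$ be the mutual information between the indicators that its tail and its head lie in $A$. For fixed $A$, Stirling's formula shows that prescribed joint counts of these indicators have probability at most
$$\exp\Big(-\tfrac12\sum_c\ell_cI_c+O\Big(\sum_c\log(\ell_c+1)\Big)\Big).$$
There are at most $\exp\sum_vh(a_v)$ sets with prescribed proportions $a_v$.

By local convergence and uniform integrability, only $o_{\mathbb P}(n)$ distinct types and colours occur. By concavity of the logarithm, the error term above is then $o_{\mathbb P}(n)$, and the number of possible arrays of counts is $e^{o_{\mathbb P}(n)}$. A union bound gives, whp for all $A$,
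$$\sum_c\ell_cI_c\le2\sum_vh(a_v)+\varepsilon n.\tag{3}$$

Among half-edges of colour $c$, let $a_c$ be the proportion with tail in $A$, and $\delta_c$ the proportion that cross the cut. Then $I_c\ge h(a_c)-h(\delta_c)$. Vertices of one type have equally many half-edges of each colour, so concavity gives
$$\sum_{c\text{ in }F}\ell_ch(a_c)\ge\sum_v\deg_F(v)h(a_v),\qquad\sum_{c\text{ in }F}\ell_ch(\delta_c)\le\ell h(2\partial_FA/\ell).$$
Insert these bounds in (3), and use $I_c\ge0$ for the other colours. ∎

The bound in Lemma 1 does not deteriorate with $r$. This allows us to pass to arbitrary rules.

Every subsequence has a further subsequence along which local convergence, (1) for the given models, and Lemma 1 for all $r$ and $\varepsilon$ hold almost surely. For parts 1 and 2 it suffices to work with one such realization. The arguments are then deterministic, and every rule still has a model.

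Let $K$ be the core of $\omega$, let $J$ be its set of branch vertices, and let $J_n$ model $J$. Call $A_n\subset H_n$ *almost closed* if $o(n)$ edges join $A_n$ to $H_n\setminus A_n$.

**Lemma 2.** *For every $\varepsilon>0$ there is a finite family $\mathcal S$ of sets of types with the following property. For every almost closed sequence and all large $n$, some $S\in\mathcal S$ satisfies $|(A_n\cap J_n)\triangle V_n(S)|\le\varepsilon n$.*

*Proof.* Choose a finite set $S_0$ of $r$-types with $\mathbb P(K\triangle[S_0])<\delta$. Let $V=V_n(S_0)$ and $F=G_n[V]$, and put $J'=\{v:\deg_Fv\ge3\}$. Write $o_\delta(1)$ for a quantity whose upper limit in $n$ tends to zero with $\delta$, uniformly over almost closed sequences.

Every vertex of $K$ has at least two neighbours in $K$. So only $o_\delta(1)n$ vertices of $V$ have $F$-degree below two. Also $|J'\triangle J_n|=o_\delta(1)n$. Since $K\subset\omega$, the set $A=A_n\cap V$ satisfies $\partial_FA=o_\delta(1)n$.

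Apply Lemma 1 at level $r+1$. As $a_v=0$ outside $V$, we obtain
$$\sum_{v\in J'}\min(a_v,1-a_v)\le\sum_{v\in J'}h(a_v)=o_\delta(1)n.$$
The set $J'$ is a union of $(r+1)$-type classes. Rounding each $a_v$ to $0$ or $1$ therefore approximates $A_n\cap J_n$ by a union of such classes. Fix $\delta$ small. Finitely many $(r+1)$-types cover all but $\varepsilon n/2$ vertices, and we let $\mathcal S$ consist of all sets of these types. ∎

**Part 1.** A model of an invariant rule $I$, intersected with $H_n$, is almost closed. By Lemma 2, the family of all $I\cap J$ is totally bounded in the metric $\mathbb P(\cdot\triangle\cdot)$.

On invariant rules made of thick clusters, the measure $I\mapsto\mathbb P(I\cap J)$ has the same null sets as $\mathbb P$. If it had a non-atomic part, repeated halving would give infinitely many sets $I\cap J$ at a fixed positive distance from each other. So it is purely atomic.

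**Part 2.** Let $\Omega$ be a species with model $\Omega_n$. If the claim fails, then along a subsequence we can group components into a set $A_n$ such that $\Omega_n\cap A_n$ and $\Omega_n\setminus A_n$ both have size at least $\varepsilon n$. By Lemma 2 and diagonalization, along a further subsequence $A_n\cap J_n$ models a rule $A\subset J$.

No path in $H_n$ joins $A_n$ to its complement. Considering paths of each bounded length, we see that a.s. no cluster meets both $A$ and $J\setminus A$. Thus $A=I\cap J$ for an invariant rule $I$. Since $\Omega$ is a species, all but $o(n)$ vertices of $\Omega_n\cap J_n$ lie on the same side of $A_n$.

Every vertex of $\Omega$ is joined in $\omega$ to $\Omega\cap J$. So for large $m$, all but $\varepsilon n/2$ vertices of $\Omega_n$ are joined to that side by a path in $H_n$ of length at most $m$. This is a contradiction.

**Part 3.** Choose disjoint models $\Omega_{i,n}\subset H_n$, and fix $j$ and $\varepsilon$. For each $i\le j$, delete the $o_{\mathbb P}(n)$ vertices of $H_n\setminus\Omega_{i,n}$ that have a neighbour in $\Omega_{i,n}$. Also delete each vertex outside $\bigcup_{i\le j}\Omega_{i,n}$ independently with probability $\varepsilon$.

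Independent deletion breaks a tree with at most two ends into finite pieces. As in (2), every remaining component either lies in one $\Omega_{i,n}$ with $i\le j$, or has size at most $(\sum_{i>j}\theta_i+o_{\mathbb P}(1))n$.

Let $j\to\infty$ and $\varepsilon\to0$ slowly enough with $n$. The resulting set still models $\omega$, as does any set obtained from it by $o_{\mathbb P}(n)$ further deletions. Part 2, applied to these sets, gives the claim.

**Part 4.** Sufficiency follows from part 2 and (2). Necessity follows from part 3. ∎

### Recognizing a species from a half-tree

For $e=(u,v)$, the *forward cluster* $C_e$ is the component of $v$ in $\omega\cap T_e$.

**Lemma 3.** *For each species $\Omega$ there is a measurable property of $(T_e,C_e)$, called being an $\Omega$-seed, such that a.s. the head of every $\Omega$-seed lies in $\Omega$, and every directed core edge in $\Omega$ is an $\Omega$-seed.*

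*Proof.* Non-backtracking random walk on directed core edges is doubly stochastic. By mass transport it preserves the finite measure $\mathbb E\sum_{v\sim o}\mathbf 1\{(o,v)\text{ is a core edge},\ \cdot\ \}$. Choose rules $U_j$ of radius $r_j$ such that the event "the head lies in $U_j\triangle\Omega$" has measure at most $2^{-j}$.

Call a core edge $f$ *typical* if, with probability one, the walk from $f$ is in $U_j$ after $r_j+1$ steps for all large $j$. This depends only on $(T_f,C_f)$. By stationarity and Borel–Cantelli, a.s. a core edge is typical exactly when it lies in $\Omega$.

Call $e$ a seed if some bi-infinite path in $C_e$ contains a typical edge directed away from $e$. The first assertion is immediate. The second holds because thick clusters have no isolated ends. ∎

## 4. Proof of Theorem D

Call a real function $R$ of rooted trees a *regular score* if it has the following two properties.

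- **(R1)** For every rooted tree and every $\varepsilon>0$, its $r$-type determines $R$ to within $\varepsilon$ for some $r$.
- **(R2)** For every $\varepsilon>0$ there is $N$ such that replacing a half-tree by one with the same $N$-description changes every score outside it by at most $\varepsilon$.

Strictly local scores are regular. So is PageRank with damping factor $\gamma\in(0,1)$, even for unbounded degrees. Indeed, if $(\xi_k)$ is simple random walk, reversibility gives
$$R(v)=d_v\rho(v),\qquad\rho(v)=(1-\gamma)\sum_{k\ge0}\gamma^k\,\mathbb E_v[1/d_{\xi_k}].\tag{4}$$
This proves (R1), and shows that PageRank on a graph equals PageRank on its universal cover.

For (R2), replace $T_{(u',u)}$. Then $\rho(u)$ changes by at most $\gamma^N$. Let $\tau$ be the hitting time of $u$. For $v$ outside the half-tree, $R(v)$ changes by at most $\gamma^Nd_v\mathbb E_v\gamma^\tau$. Reversibility gives
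$$d_v\mathbb E_v\gamma^\tau=\sum_k\gamma^{k+1}\mathbb P_{u'}(\xi_k=v,\ \tau>k)\le\frac{\gamma}{1-\gamma}.$$

We will repeatedly use *grafting*. Given the rest of $T$ and their $N$-descriptions, disjoint descendant half-trees are independent, each with the Galton–Watson law conditioned on its description. So we may replace finitely many of them by half-trees from positive-probability sets with the same descriptions. A configuration of positive probability then remains one of positive probability.

Grafting preserves the level-$N$ colours outside the grafts. With $N$ as in (R2), scores outside change by at most $\varepsilon$ per graft. If the donor and recipient edges have the same colour, scores inside a graft are within $\varepsilon$ of their values in the donor tree.

In the next two propositions we assume the degree hypotheses of Theorem D.

**Proposition 4.** *Let $R$ be regular and $a<b$. Almost surely, every infinite cluster of $\{R<a\}$ lies in a thick cluster of $\{R<b\}$.*

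*Proof.* Put $\varepsilon=(b-a)/40$, take $N$ from (R2), and use colours at level $N$.

*Step 1: every ray repeats some colour infinitely often.* The expected number of paths of length $m$ from $o$ with a given property is $\mu\nu^{m-1}$ times the probability that a size-biased spine has that property. Away from the ends of the spine, its colours at spacing $2N$ are i.i.d.

Choose a finite set of colours whose complement has spine probability below $\nu^{-4N}$. For fixed $j$, the expected number of length-$m$ paths avoiding this set after step $j$ is $O(\nu^{-m})$. So every ray visits the set infinitely often.

Suppose now that the proposition fails. Then there is a colour $c$ such that, with positive probability, some ray has scores below $a$, has infinitely many $c$-edges, and lies in a cluster of $\{R<b\}$ with at most two ends. Call such a ray *bad*.

*Step 2: forks have positive probability.* A *fork* consists of a $c$-edge $e$ and two forward $c$-edges in $T_e$ with disjoint half-trees, whose tails are joined to the head of $e$ by paths with scores below $a+6\varepsilon$.

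Fix a reference half-tree for each description. A *link* is a directed path with two properties:

- its first and last edges have colour $c$, and no other edge does;
- its interior scores are below $a+2\varepsilon$ when both outer half-trees are replaced by their references.

The true interior scores of a link are below $a+4\varepsilon$. The segments between consecutive $c$-edges of a bad ray are links.

Let $\Lambda$ be the number of links starting at an edge conditioned to have colour $c$. Being a link depends on the outer half-trees only through their descriptions. Hence the expected number of chains of $m$ consecutive links is $(\mathbb E\Lambda)^m$. Bad rays exist, so $\mathbb E\Lambda\ge1$. If $\mathbb P(\Lambda\ge2)>0$, we have a fork.

Otherwise $\Lambda=1$ a.s., and every $c$-edge $e$ a.s. starts an infinite chain. Since $\nu>1$, there is $k\ge3$ with $\mathbb P(D=k)>0$. With positive probability, all vertices of $T_e$ at depths $N,\dots,2N$ have degree $k$ and the same rounded mark. The chain then passes a vertex at depth $N$ whose $k-1$ forward edges all have one colour $c'$.

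Beyond one of these edges, the chain continues to a later $c$-edge. So, for some $c'$, half-trees containing such a continuation have positive probability. Grafting them at two of the forward edges produces a fork.

*Step 3.* Graft a fork at one terminal edge of another fork. This gives three $c$-edges with disjoint half-trees, whose tails are joined by vertices with scores below $a+7\varepsilon$. At each of them, graft the half-tree beyond a $c$-edge of a bad ray.

At level $(a+b)/2$, the connecting paths are kept. Each of the three forward clusters contains its donor's forward cluster at level $a$, and is contained in the one at level $b$. So each has one or two ends. With positive probability we have obtained a thick cluster with an isolated end, which is impossible. ∎

**Proposition 5.** *Let $R$ be regular with $\mathbb P(R(o)=t)=0$. Let $H_n$ be the set of vertices whose score in the universal cover is below $t$. Then $H_n$ models $\omega=\{R<t\}$. For any two species, the components given by Theorem A(2) are whp distinct.*

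*Proof.* Let $\omega_N$ be the set of trees whose $N$-type forces $R<t$. By (R1), $\omega_N\uparrow\omega$. The same applies to $\{R>t\}$, so $H_n$ models $\omega$.

Let $\Omega_1,\Omega_2$ be distinct species, with components $\Gamma_1,\Gamma_2$. The core of $\Omega_i$ has average degree greater than two. For large $N$, so does its intersection with $\omega_N$. Hence $\Omega_i$ contains a species $\Omega_i'$ of $\omega_N$.

Choose a level-$(N+1)$ colour $c_i$ carried with positive probability by a core edge of $\Omega_i'$. The forward $\omega_N$-cluster of an edge is determined by its colour and its half-tree. By Lemma 3, for either orientation of $c_i$, a positive-probability set of half-trees makes the edge an $\Omega_i'$-seed.

Apply Theorem A to the vertices of $G_n$ whose type lies in $\omega_N$. This gives components $\Gamma_i'$, and whp $\Gamma_i'\subset\Gamma_i$. Whp $\Gamma_i'$ contains a $c_i$-edge. It also contains a cycle whp. Otherwise one vertex deletion would split it into pieces each holding at most half of the model of $\Omega_i'$, contradicting Theorem A(2).

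Suppose that these events hold and $\Gamma_1=\Gamma_2$. Lift a path in $H_n$ from $\Gamma_1'$ to $\Gamma_2'$ to a path $P$ in the universal cover. Then $P\subset\omega_{N'}$ for some $N'>N$.

The $\omega_N$-cluster at the $i$th endpoint of $P$ covers $\Gamma_i'$. It contains a periodic bi-infinite lift of a cycle, with $c_i$-edges at bounded distance from this line arbitrarily far in both directions. So we can choose such edges $e_1,e_2$, directed away from $P$, whose half-trees are disjoint and at distance more than $N'+1$ from $P$.

All degrees lie in the support of $D$. Hence every finite ball of the cover, with rounded marks, occurs in $T$ with positive probability. Take a ball that determines all the types involved, and graft seeds at $e_1$ and $e_2$. The paths from $P$ to these edges stay in $\omega_N$, and $P$ stays in $\omega_{N'}$. So with positive probability one cluster of $\omega$ meets both $\Omega_1$ and $\Omega_2$, a contradiction. ∎

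**Proof of Theorem D.** For PageRank, exclude three countable sets of thresholds: the atoms of $R(o)$, the values taken by PageRank on finite graphs, and the discontinuities of the monotone function
$$t\mapsto\mathbb P(o\text{ lies in a thick cluster of }\{R<t\}).$$
For any other $t$, Proposition 4 gives $\theta=\sum_i\theta_i$. Proposition 5 gives distinct components of sizes at least $(\theta_i-o_{\mathbb P}(1))n$. Together with (2), this proves part 1.

For part 2, use the regular score $\mathbf 1\{R>t\}$. Its sublevel sets agree at all levels in $(0,1)$, so no threshold needs to be excluded. Evaluation in the graph and in its cover agree at vertices whose $r$-ball is a tree. Deleting the other vertices cannot merge components, and preserves the lower bounds by Theorem A(2).

For part 3, let $D\in\{10,11\}$, with a proportion $0.15$ of the half-edges at vertices of degree 10. By (4):

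- a vertex of degree 10 has $R\le1$;
- a vertex of degree 11 with no neighbour of degree 10 has $R\le1+\gamma^2/10$;
- every other vertex has $R\ge1+\gamma(1-\gamma)/110$.

Take $\gamma<1/12$, and $t$ strictly between the last two bounds. Exactly the first two kinds of vertices are kept, and no edge joins the two kinds. Their clusters are branching processes with binomial offspring of means $9\cdot0.15>1$ and $10\cdot0.85^{10}>1$. Both kinds have thick clusters, so $\theta_2>0$. ∎

## 5. Proof of Theorem B

Assume (A2). Put $L=\log n/\log\nu_n$, $p=1+\eta$ and $\beta=1-1/p$. In this section $c,C$ are positive constants. We normalize $w_r$ by $\nu_n$ instead of $\nu$, which makes no difference in the limit for fixed $r$.

*Exploring from $v$ to depth $k$* means pairing all half-edges at vertices of distance less than $k$ from $v$. The unpaired half-edges at discovered vertices form the *boundary*. Let $Z_k(v)$ be its size, and put $X_k=Z_k/\nu_n^k$. The number $M_k$ of discovered half-edges is at most $2\sum_{j\le k}Z_j$. Let $T_n$ be the unimodular Galton–Watson tree of $D_n$.

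We use the following standard facts.

- **(E1)** Counting paths gives $\mathbb EZ_k(v)\le(1+o(1))d_v\nu_n^k$ for $k=O(\log n)$.
- **(E2)** Drawing half-edges with replacement couples explorations from one or two uniform vertices to independent copies of $T_n$. Until $m$ half-edges are discovered, the error is $O(m^2/n)$. So the coupling holds whp to depth $(\frac12-\varepsilon)L$, and with error $O(n^{-c})$ to depth $L/4$.
- **(E3)** For independent centred variables, the von Bahr–Esseen inequality states that $\mathbb E|\sum Y_i|^p\le2\sum\mathbb E|Y_i|^p$. By Hoeffding's comparison theorem it also applies to sampling without replacement. On $T_n$ it gives $\|X_k-X_r\|_p\le C\nu_n^{-\beta r}$ for $k\ge r$.
- **(E4)** We have $|\mathcal C|/n\to\zeta$ in probability, and all other components have size $o_{\mathbb P}(n)$ [BR]. Also $\mathbb EW=\mu$, and a.s. $W>0$ exactly when $T$ is infinite [AN].

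After an exploration, delete the discovered vertices and attach each boundary half-edge to its own new *red* vertex of degree one. Conditionally on the exploration, this *residual graph* is a configuration model. If $m=O(n^{1-c})$ half-edges were discovered, it satisfies (A1) and (A2) with the same $D$. By Hölder's inequality, $\nu_n$ changes by $O((m/n)^\beta)$. Its powers of order $\log n$ therefore change by a factor $1+o(1)$.

### Growth and distances

**Lemma 6.** *Fix $\varepsilon>0$, and start from a uniform vertex or from a vertex of degree one. For $r\le k\le(1-\varepsilon)L$ and $0<u\le1$,*
$$\mathbb P(|X_k-X_r|>u)\le Cu^{-1}(\nu_n^{-\beta r}+n^{-c}).$$
*If $k\to\infty$ in this range, then $X_k$ is uniformly integrable and converges in law to $W$, respectively $w$.*

*Proof.* Condition on the exploration to depth $j$, with $Z_j=a$ and $M_j=m\le n^{1-\varepsilon/2}$. Let $a'$ boundary half-edges be paired to undiscovered vertices. Then $\mathbb E(a-a')\le Ca^2/n$.

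Given $a'$, their partners form a uniform sample of the undiscovered half-edges. Let $S$ be the sum, over this sample, of the degree minus one. The population mean is $\nu'=\nu_n+O((m/n)^\beta)$, and (E3) gives $\mathbb E|S-a'\nu'|\le Ca^{1-\beta}$.

A vertex $v$ hit $i\ge1$ times contributes $(i-1)d_v$ to $S-Z_{j+1}$. With $\lambda_v=ad_v/(\ell-m)$, this gives
$$\mathbb E|S-Z_{j+1}|\le\sum_vd_v\min(\lambda_v,\lambda_v^2)\le\sum_vd_v\lambda_v^{1+\eta}\le Ca(a/n)^\eta.$$
Hence $\mathbb E|Z_{j+1}-\nu_na|\le C(a^{1-\beta}+an^{-\varepsilon\beta/2})$.

Divide by $\nu_n^{j+1}$ and sum over $r\le j<k$, using (E1) and Jensen's inequality. The event $M_k>n^{1-\varepsilon/2}$ has probability $O(n^{-\varepsilon/2})$. This proves the bound, and with (E2) it gives convergence in law. By (E1) and Fatou's lemma the means also converge, which gives uniform integrability. ∎

For $k\to\infty$ in this range, (E1) and (E4) also show that $\{Z_k(o_n)>0\}$ and $\{o_n\in\mathcal C\}$ agree whp.

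**Lemma 7.** *For independent uniform vertices $s,s'$,*
$$\lim_{K\to\infty}\limsup_n\mathbb E\big[(|d(s,s')-L|-K)_+;\ d(s,s')<\infty\big]=0.$$

*Proof.* By (E1), $\mathbb P(d(s,s')\le L-j)\le C\nu_n^{-j}$. It remains to treat the upper tail.

*Slow growth.* On $T_n$ we have
$$\mathbb P(0<X_r\le\nu_n^{-j})\le Ce^{-cj}\qquad(0\le j\le r).\tag{5}$$
By a union bound it suffices to start from one half-edge. Let $f_n$ be the offspring generating function, and put $u=\exp(-\nu_n^{j-r})$. Since $X_{r-j}$ has mean one and is bounded in $L^p$, we have $f_n^{\circ(r-j)}(u)=\mathbb Ee^{-X_{r-j}}\le u_0<1$. So the probability in (5) is at most
$$e\big(f_n^{\circ r}(u)-f_n^{\circ r}(0)\big)\le e\big(f_n^{\circ j}(u_0)-f_n^{\circ j}(0)\big).$$
The functions $f_n$ and their derivatives converge locally uniformly on $[0,1)$. The extinction probability is a strictly attracting fixed point of the limit, and it attracts all of $[0,u_0]$. This proves (5).

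*Moderate distances.* Take $r=\lfloor L/4\rfloor$ and $k=\lceil L/2\rceil+2j$, with $j\le c'L$ for a small constant $c'$. By (5), (E2) and Lemma 6,
$$\mathbb P\big(Z_r>0,\ Z_k<\tfrac12\sqrt n\,\nu_n^j\big)\le Ce^{-cj}.$$
If the explorations from $s$ and $s'$ to depth $k$ are disjoint, the conditional probability that no edge joins their boundaries is at most $\exp(-Z_k(s)Z_k(s')/(2\ell))$. Hence
$$\mathbb P(2k+1<d(s,s')<\infty)\le Ce^{-cj}.\tag{6}$$

*Large distances.* We claim that all finite distances are $O(\log n)$, with probability $1-O(n^{-2})$. Run breadth-first search, one pairing at a time, for at most $m_0=\lceil n^{2/3}\rceil$ steps. Only $o(n)$ vertices are discovered, and $\nu>1$. So the increments of the number of active half-edges dominate bounded i.i.d. variables of positive mean.

By Hoeffding's inequality, with probability $1-O(n^{-2})$, every search still running at a step $m\in[C\log n,m_0]$ has at least $cm$ active half-edges. Each generation in that range then multiplies the step count by at least $1+c/2$. So the first $m_0$ steps stay within distance $O(\log n)$. Two searches that both last $m_0$ steps, with this many active half-edges, fail to meet with probability at most $\exp(-cm_0^2/\ell)$. The claim follows.

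After decreasing $c$, (6) gives $\mathbb P(L+j<d(s,s')<\infty)\le Ce^{-cj}$ throughout the range $j=O(\log n)$. Larger distances contribute $O(1/n)$ to the expectation. ∎

### Closeness

Let $V_k(v)$ be the number of vertices within distance $k$ of $v$. For $v\in\mathcal C$,
$$\bar d(v)=\sum_{k\ge0}\big(1-V_k(v)/|\mathcal C|\big).$$
Replace the terms with $k<L-K$ by one, and those with $k>L+K$ by zero. By Lemma 7, the error at $o_n$ tends to zero in probability as $n\to\infty$ and then $K\to\infty$.

The same replacement is valid in $\Psi_n(u)$, uniformly for $u$ in compact subsets of $(0,\infty)$. This follows from $\mathbb EW<\infty$ and the limit of (5). So it suffices to treat $k=\lfloor L\rfloor+j$ for fixed $j$.

Explore from $o_n$ to depth $a=\lfloor0.9L\rfloor$, and put $m=k-a$. An undiscovered vertex is within distance $k$ of $o_n$ exactly when it is within distance $m$ of a red vertex in the residual graph.

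In the branching process for that graph, each draw is red with probability $q=(1+o_{\mathbb P}(1))Z_a/\ell$. The probability of meeting no red vertex to depth $m$ is
$$\mathbb E(1-q)^{Z_0'+\dots+Z_{m-1}'},$$
where $Z'$ is the process with all draws conditioned not to be red. By (E3), $\nu_n^{-m}\sum_{i<m}Z_i'\Rightarrow W/(\nu-1)$.

Apply (E2) in the residual graph to one and to two uniform vertices. The conditional first and second moments give
$$\frac{V_k(o_n)}n=1-\mathbb E'\exp\Big(-\frac{X_a(o_n)W'\nu_n^k}{(\nu-1)\ell}\Big)+o_{\mathbb P}(1),$$
where $\mathbb E'$ averages over an independent copy $W'$ of $W$. Lemma 6 replaces $X_a(o_n)$ by $W_r(o_n)$ as $r\to\infty$. Since $|\mathcal C|/n\to\zeta=\mathbb P(W'>0)$, the $k$th term of $\bar d(o_n)$ matches the $k$th term of $\Psi_n(W_r(o_n))$. ∎

### Betweenness

Put
$$f(s,v)=\frac1n\sum_{s'\ne v}\frac{\sigma_{ss'}(v)}{\sigma_{ss'}},\qquad b_k(v)=\sum_{s:\,d(s,v)=k}f(s,v).$$
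Then $b=n\sum_{k\ge1}b_k$. Each path has at most one vertex in position $k$, so
$$\mathbb Eb_k(o_n)\le\mathbb P(d(s,s')<\infty)=\zeta^2+o(1).\tag{7}$$

Fix $\varepsilon>0$ and let $I=[\varepsilon L,(\frac12-\varepsilon)L]\cap\mathbb N$. On a path of length $d$, the total discrepancy between $1$ and $\mathbf 1\{j\in I\}+\mathbf 1\{d-j\in I\}$ over interior positions $j$ is at most $C(\varepsilon L+|d-L|+1)$. Reversal of paths and Lemma 7 therefore give
$$\mathbb E\Big|\frac{b(o_n)}{nL}-\frac2L\sum_{k\in I}b_k(o_n)\Big|\le C\varepsilon+o(1).\tag{8}$$
This reduces the problem to depths at which (E2) applies. All limits below are uniform in $k\in I$.

*Step 1: shortest paths spread evenly over the boundary.* Fix $r$, and explore from a uniform vertex $s$ to depth $k+r$. Let $N=Z_{k+r}(s)$. Assign each boundary half-edge to a vertex at distance $k$ on a shortest path from $s$ to it. Let $N(s,v)$ be the number assigned to $v$. With $0/0=0$, we claim that
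$$\lim_r\limsup_n\mathbb E\sum_{v:\,d(s,v)=k}\Big|f(s,v)-\zeta\frac{N(s,v)}N\Big|=0.\tag{9}$$

The sum is at most two, and the event $N=0$ contributes $o(1)$. Call the exploration *good* if it is a tree, $M_{k+r}\le\sqrt n$, and $1/K\le X_{k+r}\le K$. The probability that $N>0$ and the exploration is not good tends to zero as $n\to\infty$ and then $K\to\infty$, uniformly in fixed $r$.

Condition on a good exploration. For a boundary half-edge $x$, put
$$F_x=\frac1n\sum_{s':\,k+r<d(s,s')\le L+K}\frac{\sigma_{ss'}(x)}{\sigma_{ss'}},$$
where $\sigma_{ss'}(x)$ counts shortest paths that leave the boundary through $x$. Each boundary half-edge is reached from $s$ by exactly one shortest path, and these paths have equal lengths. The remaining pairing is uniform. Hence the variables $F_x$ are exchangeable.

Let $m=\lfloor L+K\rfloor-k-r$. Let $Z_j'$ be the boundary sizes from the red vertex $x$ in the residual graph. Then
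$$NF_x\le K\nu_n^K\,\nu_n^{-m}\sum_{j<m}Z_j'.$$
Since $m\le(1-\varepsilon/2)L$, Lemma 6 and (E1) show that $\nu_n^{-m}\sum_{j<m}Z_j'$ is uniformly integrable, with limit $w/(\nu-1)$. Thus $\limsup_n\mathbb E(NF_x-M)_+\to0$ as $M\to\infty$, uniformly in fixed $r$.

The vertices $v$ partition the boundary into at most $Z_k(s)$ nonempty blocks. Truncate $NF_x$ at $M$, use the variance bound for sampling without replacement in each block, and apply Cauchy–Schwarz. Conditionally on the exploration,
$$\mathbb E\sum_v\Big|\sum_{x\text{ assigned to }v}F_x-\frac{N(s,v)}N\sum_xF_x\Big|\le M\sqrt{Z_k(s)/N}+2\,\mathbb E(NF_x-M)_+.$$
On good explorations, $Z_k(s)/N\to\nu^{-r}$ in probability.

The targets omitted from the $F_x$ have expected proportion at most $\mathbb P(L+K<d(s,s')<\infty)+o(1)$. Up to this error, the block sums are the $f(s,v)$, and $\sum_xF_x=\zeta+o_{\mathbb P}(1)$ by (E4). Let $n,r,M,K\to\infty$ in this order. This proves (9).

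*Step 2: exchange the roles of $s$ and $v$.* For $d(s,v)=k$ and $\delta>0$, define
$$g(s,v)=\frac{\zeta\,\nu_n^{-k-r}N(s,v)}{\delta+X_r(s)},$$
and put $g=0$ for other pairs. Then
$$\sum_v\Big|\zeta\frac{N(s,v)}N-g(s,v)\Big|=\zeta\Big|\mathbf 1\{N>0\}-\frac{X_{k+r}(s)}{\delta+X_r(s)}\Big|.$$
By Lemma 6, the expectation tends to zero as $n\to\infty$, $r\to\infty$ and $\delta\to0$, in this order. Combine this with (9) and interchange the sums over $s$ and $v$. In the same limit,
$$\mathbb E\Big|b_k(o_n)-\sum_sg(s,o_n)\Big|\to0.\tag{10}$$

*Step 3: compute on the tree.* Whp the exploration from $o_n$ to depth $k+r+1$ is a tree. Let $d(s,o_n)=k$. A path from $s$ that leaves this tree and returns to within distance $r+1$ of $o_n$ has length more than $k+r+1$. So $g(s,o_n)$ can be computed in the tree.

By (E2), we may work on $T_n$. There
$$\sum_sg(s,o)=\zeta\sum_{x\ne y}Y_x\,w_r(y),\qquad Y_x=\nu_n^{-k}\sum_{s\in T_x,\ d(o,s)=k}\frac1{\delta+X_r(s)}.$$
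Group the vertices $s$ by their ancestor at distance $k-r$ from $o$. The group sums are i.i.d. and bounded in $L^p$. By (E3),
$$Y_x=\kappa_nw_{k-r-1}(x)+o_{\mathbb P}(1),\qquad\kappa_n=\mathbb EY_x.$$
Mass transport on $T_n$ identifies the constant:
$$\kappa_n\,\mathbb E[D_n(D_n-1)]=\mathbb E\frac{X_{k+r}}{\delta+X_r}=\mathbb E\frac{X_r}{\delta+X_r}.$$
In our iterated limit, $\kappa_n\to\zeta/(\mu\nu)$, and $w_{k-r-1}(x)-w_r(x)\to0$ in probability. Put $\kappa=\zeta^2/(\mu\nu)$. By (10), $b_k(o_n)-\kappa B_r(o_n)\to0$ in probability as $n\to\infty$ and then $r\to\infty$.

*Step 4: sum over $k$.* Let $Y=\min(\kappa B_r(o_n),M)$. Then
$$\mathbb E|b_k(o_n)-Y|=\mathbb Eb_k(o_n)-\mathbb EY+2\,\mathbb E(Y-b_k(o_n))_+.$$
Let $n,r,M\to\infty$ in this order. The last term vanishes by Step 3 and bounded convergence. Also $\mathbb EY\to\kappa\,\mathbb EB(o)=\zeta^2$. By (7), the left side tends to zero. Average over $k\in I$, use (8), and let $\varepsilon\to0$. Since $L\sim\log_\nu n$, this proves the betweenness statement. ∎

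## 6. Proof of Theorem C

We use the following classical theorem [AN, Chapters I–II]. If a supercritical offspring law is not constant and has a finite $x\log x$ moment, then the law of its martingale limit has a strictly positive density on $(0,\infty)$.

This applies to $w$. Conditioning on all but one positive summand shows that neither $W$ nor $B(o)$ has an atom in $(0,\infty)$.

First let $\alpha<\mathbb P(R(o)>0)$, so that $t=t_\alpha>0$ and $\mathbb P(R(o)>t)=\alpha$. The functions $\Psi_n$ are decreasing. For $0<u<u'$, the term $k=\lfloor L\rfloor$ shows that $\liminf_n(\Psi_n(u)-\Psi_n(u'))>0$. By Theorem B, the sets
$$\{v:b(v)>\kappa t\,n\log_\nu n\}\qquad\text{and}\qquad\{v\in\mathcal C:\bar d(v)<\Psi_n(t)\}$$
model $\{B>t\}$ and $\{W>t\}$ respectively. The relevant one has size $\alpha n+o_{\mathbb P}(n)$, and it either contains or is contained in the removed set. So the kept vertices model $\omega=\{R<t\}$.

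By Theorem A(4), it remains to show that all infinite clusters of $\omega$ are thick, and that there is at most one species.

Seen from a directed edge $e=(u,v)$, the two half-trees of $T$ are independent Galton–Watson trees, and
$$\nu\,w(u,v)=\sum_{v'\sim v,\ v'\ne u}w(v,v').\tag{11}$$
Hence all scores in $T_e$, and the forward cluster $C_e$, are functions of the pair $(T_e,w(\bar e))$.

Let $\Phi(x,z)=x+z$ for closeness and $\Phi(x,z)=2xz$ for betweenness. For a half-tree $H$ with martingale limit $x$, call $(H,y)$ *admissible* if $x,y>0$ and $\Phi(x,\nu y)<t$. By (11),
$$R(u)\ge\Phi\big(w(e),\nu w(\bar e)\big).$$
So an edge with a kept tail and two infinite half-trees gives an admissible pair.

**Lemma 8.** *Let $E_1,E_2,E_3$ be sets of admissible pairs, each of positive probability. With positive probability, $T$ has edges $e_1,e_2,e_3$ with disjoint half-trees such that their tails lie in one cluster and $(T_{e_i},w(\bar e_i))\in E_i$ for each $i$.*

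*Proof.* Shrink the sets so that on them $x,y\in[1/K,K]$ and $\Phi(x,\nu y)<t-1/K$. Choose $k\ge3$ with $\mathbb P(D=k)>0$.

Take three paths of length $m$ from a common centre, ending at $u_1,u_2,u_3$, and give all their vertices degree $k$. At $u_i$, attach a half-tree $H_i$ with limit $x_i$ along an edge $e_i$. Attach there also a second half-tree, with limit $z_i$. Fill all other slots with half-trees whose limits lie in $(0,\delta)$, an event of positive probability. By (11), $y_i=w(\bar e_i)$ satisfies
$$\nu y_i=z_i+\nu^{-2m}\sum_{j\ne i}(x_j+z_j)+O(\delta),$$
where the last term depends only on the filling half-trees.

For large $m$, the map $z\mapsto y$ is affine and invertible. Whenever all $(H_i,y_i)\in E_i$, its inverse gives $z_i=\nu y_i+o(1)>0$. Here $o(1)$ refers to $m\to\infty$ and $\delta\to0$. The $z_i$ are independent, with strictly positive densities on $(0,\infty)$. By Fubini's theorem, all three pairs lie in their sets with positive probability.

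It remains to check that the three paths are kept. The score at $u_i$ is $\Phi(x_i,\nu y_i)+o(1)<t$. At any other vertex of the $i$th path, one of the values $w(\cdot)$ is at most $(x_i+\nu y_i)/\nu+o(1)$, and all the others are $o(1)$. So its score is at most $t/\nu+o(1)$ for closeness, and $o(1)$ for betweenness. ∎

Suppose that an infinite cluster with at most two ends exists with positive probability. An infinite $T$ has infinitely many ends, so edges far along a ray of this cluster have two infinite half-trees. Thus the admissible pairs whose forward cluster has one or two ends have positive probability. Lemma 8, applied to three copies of this set, produces a thick cluster with an isolated end. This is impossible.

Suppose next that there are two species. By Lemma 3, the admissible pairs that are seeds for a given species have positive probability. Lemma 8 then joins seeds of both species in one cluster, contradicting Lemma 3. Hence $\theta=\theta_1$, and the limits in Theorem C follow.

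The same proof applies to any removal fractions $\alpha_n\to\alpha$. A diagonal argument therefore shows that $\theta(\alpha)$ is continuous on $(0,\mathbb P(R(o)>0))$.

Finally, $\{R=0\}$ has only finite clusters, because vertices far along any ray have two infinite half-trees. As $\alpha\uparrow\mathbb P(R(o)>0)$, the rules $\{R\le t_\alpha\}$ decrease a.s. to $\{R=0\}$, so $\theta(\alpha)\to0$. Removing more vertices cannot enlarge the largest component. This proves the theorem for all remaining $\alpha$. ∎

**Remark.** On $T$, the number of paths of length at most $k$ through $v$, divided by $k\nu^k$, converges a.s. to a positive constant times $B(v)$. Under the hypotheses of Theorem C, fix $\alpha<\mathbb P(B(o)>0)$. Then betweenness and betweenness restricted to paths of length at most $k$ select the same top $\alpha n$ vertices, up to a proportion that vanishes as $n\to\infty$ and then $k\to\infty$. For the configuration model, this justifies the approximation proposed in [EHNP].
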